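# The Exact Reach of Clinching Auctions with Online Supply

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goel, Mirrokni and Paes Leme showed that a single divisible good arriving online can be sold to budget-constrained bidders by an incentive-compatible, individually rational and Pareto-optimal auction that never revokes an allocation or refunds a payment. They conjectured that this extends to polymatroidal supply, such as sponsored search and matching markets. We determine exactly how far it extends. Such an auction exists for all budgets if and only if, apart from uncontested supply, the market splits into independent blocks, each with either one slot or $k-1$ identical slots for its $k$ bidders. For sponsored search with arbitrary slots and at least three bidders, it exists if and only if all budgets are equal. The conjecture is therefore false, and we show that it remains false when payments may be deferred.

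The negative results hold for all auctions. They rest on a uniqueness theorem: for every polymatroid and any number of bidders, the three properties force the clinching outcome whenever the values are distinct.

## 1 Introduction

A seller of online advertising has to assign and bill each page view before knowing what the rest of the day will bring. Budgets link these decisions over time, and the advertisers' values are private.

When the supply is known, incentives and budgets can be reconciled. Dobzinski, Lavi and Nisan [7] adapted Ausubel's clinching auction [1] to obtain a truthful, Pareto-optimal auction for identical goods. Goel, Mirrokni and Paes Leme [9] extended it to polymatroids, which model pages with several slots and advertisers who want only some pages. In [10] the same authors proved that, for identical divisible goods, allocations and payments both increase with the supply, so the auction can be run online. They defined online supply for polymatroids and left the extension as their main open problem. This paper answers the question:

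*For which kinds of online supply is there a truthful, Pareto-optimal auction for bidders with budgets?*

Call a polymatroid *elementary* if it is the direct sum of blocks of the two kinds described in the abstract, plus uncontested supply. We prove that the theorem of [10] extends to all elementary polymatroids and to no others. For any other kind of page view, there are budgets for which every admissible auction must sometimes refund money when a second copy of the page view arrives.

Technically, we describe the auction by one Lipschitz differential equation for the *wishful allocation* of [10]. We then show that Pareto optimality and Myerson's payment identity give an integral equation for the utilities that has only one solution. The existence of an online auction thus becomes a question about a single dynamical system. Two explicit trajectories and a theorem of Tutte on matroid minors rule out every non-elementary polymatroid.

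**Sponsored search and deferred payments.** If the slots may change from page to page, a common budget is enough for an online auction, and any difference between budgets rules one out once there are three bidders. Deferring payments does not save the conjecture: with three bidders, extra supply can reduce a positive allocation to zero. Finally, if each increment of the allocation must be served from the supply that has just arrived, only disjoint multi-unit markets remain. These results are in Section 5.

**Related Work.** The closest work is [10], whose main theorem is the case of a single one-slot block. Babaioff, Blumrosen and Roth [2] proved impossibility results for online supply with capacities in place of budgets. Devanur, Sivan and Syrgkanis [6] did so for multi-parameter bidders.

Dobzinski, Lavi and Nisan [7] proved that clinching is the unique auction with the three properties for two bidders and identical goods. We know of no earlier uniqueness theorem for an arbitrary number of bidders.

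Offline clinching was developed for matching markets in [8], for sponsored search in [4], and for polymatroids in [9]. Section 4.1 is a continuous-price version of [9], in the style of Bhattacharya et al. [3], and we claim no novelty for the auction. Its clinching formula comes from [9], in the simplified form found in [12]. The use of tight sets to prove Pareto optimality comes from [9, 11]. Devanur, Ha and Hartline [5] gave a closed form for position auctions with a common budget.

## 2 Preliminary Definitions

There is a set $N$ of $n$ bidders. Bidder $i$ has a private value $v_i\ge0$ and a public budget $B_i>0$. Its utility for $x_i$ units at payment $\pi_i$ is $v_ix_i-\pi_i$ if $\pi_i\le B_i$, and $-\infty$ otherwise.

A *polymatroid* is a monotone submodular function $f$ on the subsets of $N$ with $f(\emptyset)=0$. Writing $x(S)=\sum_{i\in S}x_i$, the feasible allocations are
$$P(f)=\{x\ge0:\ x(S)\le f(S)\text{ for all }S\}.$$

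**Definition 2.1.** An auction $v\mapsto(x,\pi)\in P(f)\times\mathbb R_+^N$ is *valid* if it is incentive compatible, individually rational and Pareto optimal. As in [10], Pareto optimality means that no $x'\in P(f)$ and $\pi'\le B$ weakly increase all utilities and the revenue, with at least one increase strict.

We write $f(i\mid S)=f(S+i)-f(S)$ and
$$h(S)=f(N)-f(N\setminus S),\qquad \kappa_{ij}(S)=f(i\mid S)-f(i\mid S+j)=\kappa_{ji}(S)\ge 0,$$
where $\kappa_{ij}(S)$ is defined for $i,j\notin S$. The function $h$ is supermodular, and $h(i)$ is the uncontested supply of $i$. Subtracting $\sum_{i\in S}h(i)$ from $f(S)$ gives a polymatroid, the *reduced part* of $f$.

A *minor* is obtained by restricting $f$ to a subset and then contracting a set $R$, where $(f/R)(S)=f(S\cup R)-f(R)$. A set $K$ is a *separator* if $f(K)+f(N\setminus K)=f(N)$. Equivalently, $\kappa_{ij}\equiv0$ for all $i\in K$ and $j\notin K$, and $f$ is the direct sum of its restrictions to $K$ and $N\setminus K$. We call $f$ *connected* if its only separators are $\emptyset$ and $N$.

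Let $U_{k,K}(S)=\min\{k,|S\cap K|\}$. This describes $k$ identical slots for the bidders in $K$.

**Definition 2.2.** A polymatroid is *elementary* if its reduced part is $\sum_K\tau_KU_{k_K,K}$, where the blocks $K$ are disjoint, $|K|\ge2$, $\tau_K>0$ and $k_K\in\{1,|K|-1\}$.

## 3 Online Supply Model

We use the model of [10]. Write $f\preccurlyeq f'$ if $f'-f$ is a polymatroid. Then $P(f')$ is the Minkowski sum of $P(f)$ and the new supply $P(f'-f)$.

**Definition 3.1.** Fix the budgets and a family $\mathcal F$ of polymatroids. A choice of valid auctions $(x^f,\pi^f)$ for $f\in\mathcal F$ is *weakly online* if $x^f(v)\le x^{f'}(v)$ for all $v$ and all $f\preccurlyeq f'$ in $\mathcal F$. It is *strongly online* if, in addition, $\pi^f(v)\le\pi^{f'}(v)$.

**Example 3.2 (Sponsored search).** Slots of sizes $\alpha_1\ge\dots\ge\alpha_n\ge0$ give the *position polymatroid* $f(S)=\alpha_1+\dots+\alpha_{|S|}$. Adding page views adds their slot vectors.

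**Example 3.3 (Matching markets).** A page view wanted by the bidders in $A$ is the polymatroid $U_{1,A}$. For a collection $\mathcal H$ of subsets of $N$, let $\mathcal F_{\mathcal H}$ consist of the nonnegative integer combinations of the $U_{1,A}$ with $A\in\mathcal H$.

## 4 Clinching Auctions and Supply Monotonicity

**Theorem 4.1.** *Let $\mathcal F$ be a family of polymatroids such that $f\in\mathcal F$ implies $2f\in\mathcal F$. A strongly online auction for $\mathcal F$ exists for every budget vector if and only if every member of $\mathcal F$ is elementary. More precisely:*

*(a) If $f\preccurlyeq f'$ and $f'$ is elementary, then for all budgets and values the clinching auction satisfies $x^f\le x^{f'}$ and $\pi^f\le\pi^{f'}$.*

*(b) If $f$ is not elementary, there are budgets, values and a bidder $r$ such that $\pi_r^{2f}<\pi_r^f$ for every choice of valid auctions for $f$ and $2f$.*

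We first define the auction and prove that it is the only valid one.

### 4.1 The Clinching Auction

For a vector $\Psi\in\mathbb R^N$, define the *slack*, the *clinched amount* and the *demand* by
$$\sigma(S)=\Psi(S)-h(S),\qquad c_i=\max_{S\ni i}\{h(S)-\Psi(S-i)\},\qquad d_i=\Psi_i-c_i=\min_{S\ni i}\sigma(S).$$
A set attaining the last minimum is a *minimizer* for $i$. A set of slack zero is *tight*. Note that $\sigma$ is submodular.

**Definition 4.2.** Bidders who report zero receive nothing, pay nothing, and are removed by restricting $f$. The others start as *active*. The price $p$ rises from zero, and for small $p$ we put $\Psi_i=B_i/p+h(i)$. For active $i$,
$$\partial_p(p\Psi_i)=c_i,\qquad\text{equivalently}\qquad p\,\partial_p\Psi_i=-d_i. \tag{1}$$
At $p=v_i$ bidder $i$ *exits*: $\Psi_i$ is replaced by $c_i$ and frozen. Exits at a common price are processed one at a time, in index order. The allocation $x_i$ is the frozen value, and
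$$\pi_i=\int_0^{v_i}(x_i-c_i(p))\,dp. \tag{2}$$

For small $p$ every $\Psi_j$ exceeds $f(N)$, so $c_i=h(i)$ and the initial formula solves (1). Since $c$ is Lipschitz in $\Psi$, the solution continues uniquely. For active $i$ we have $p\Psi_i=B_i+\int_0^pc_i$, and we call $b_i=pd_i$ the *remaining budget*.

The next three statements are proved in Appendix A.

**Lemma 4.3.** *Throughout the auction:*

*(a) $\sigma\ge0$, $\Psi$ is nonincreasing, $c$ is nondecreasing, and $h(i)\le c_i\le f(i)$. For active $i$, $b_i$ is nonincreasing, and $\pi_i=B_i-b_i$ with $b_i$ taken just before $i$ exits.*

*(b) If $S'\subseteq S$ and $\sigma(S)\le\sigma(S')$, this inequality persists.*

*(c) Tight sets stay tight and are closed under union. When $i$ exits, its minimizers become tight. If $T$ is tight, then $c_i$ for $i\notin T$ may be computed in the restriction of $f$ to $N\setminus T$.*

**Theorem 4.4.** *The clinching auction is valid. If all values are positive, then $x(N)=f(N)$.*

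Call a bidder $j$ *rich* if $B_j>f(N)\max_iv_i$. When we compare two supplies, this refers to the larger one.

**Lemma 4.5.** *Suppose that all values are positive.*

*(a) Adding uncontested supply $m\ge0$ adds $m$ to $\Psi$ and $x$, and does not change $d$ or $\pi$.*

*(b) On a direct sum, the auction runs independently on the summands.*

*(c) For $s>0$, the run for $(sf,v)$ is $p\mapsto s\Psi(sp)$, where $\Psi$ is the run for $(f,sv)$. Hence $x^{sf}(v)=s\,x^f(sv)$ and $\pi^{sf}(v)=\pi^f(sv)$.*

*(d) An active rich bidder belongs to no minimizer of another bidder. If the bidders in $R$ are rich and have strictly higher values than the others, then the others follow the auction for $f/R$, and $x(R)=f(R)$.*

### 4.2 Uniqueness

Call a profile *generic* if its positive values are pairwise distinct.

**Theorem 4.6.** *At every generic profile, every valid auction gives each bidder with a positive value the allocation and payment of the clinching auction.*

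*Proof.* Fix the set $W$ of bidders with positive values. All indices below range over $W$. Let $M=f(N)$, which we may assume positive. Consider a valid auction with utilities $u_i(v)$.

Individual rationality and $\pi\ge0$ give $0\le u_i\le Mv_i$ and $\pi_i\le B_i$. Incentive compatibility then gives Myerson's identity [13],
$$u_i(v)=\int_0^{v_i}x_i(t,v_{-i})\,dt. \tag{3}$$

Put $\psi_i=\min\{M,(B_i+u_i)/v_i\}$, so that $x_i\le\psi_i$. We claim that $x$ maximizes $v\cdot y$ over $\{y\in P(f|_W):y\le\psi\}$. If some $y$ were better, we could allocate $y$ and charge $v_iy_i-u_i\le B_i$. This would preserve all utilities and increase the revenue.

This feasible set is the polymatroid of
$$f_\psi(S)=\min_{T\subseteq S}\{f(T)+\psi(S\setminus T)\}.$$
For distinct positive weights its unique optimum is the greedy one [15, Chapter 44]:
$$x_i=f_\psi(H_i+i)-f_\psi(H_i),\qquad H_i=\{j:v_j>v_i\}.$$

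Take a second valid auction, denoted by tildes. If $v_j\le B_j/M$, then $\psi_j=\tilde\psi_j=M$. Otherwise $1/v_j<M/B_j$. In both cases $|\psi_j-\tilde\psi_j|\le(M/B_j)|u_j-\tilde u_j|$. So at every generic profile
$$|x_i-\tilde x_i|\le2\sum_j|\psi_j-\tilde\psi_j|\le L\max_j|u_j-\tilde u_j|,\qquad L=2M\sum_j\frac1{B_j}. \tag{4}$$

Let $\Delta$ be the supremum of $e^{-2L\|v\|_1}\max_j|u_j(v)-\tilde u_j(v)|$ over generic profiles with support $W$. It is finite because $u_j,\tilde u_j\le Mv_j$. If $v$ is generic, so is $(t,v_{-i})$ for all but finitely many $t$. By (3) and (4),
$$|u_i(v)-\tilde u_i(v)|\le\int_0^{v_i}L\Delta\,e^{2L(t+\|v_{-i}\|_1)}\,dt\le\frac\Delta2\,e^{2L\|v\|_1}.$$
Hence $\Delta=0$. The allocations agree by (4), and therefore so do the payments. ∎

To exclude all valid auctions, it now suffices to find a generic profile at which clinching fails. Such a profile lifts from a minor to the whole polymatroid. Give the deleted bidders value zero, and make the contracted bidders rich with the highest values (Lemma 4.5(d)).

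### 4.3 Supply Monotonicity

We compare a *base* run for $f$ and an *augmented* run for $f'\succcurlyeq f$, with the same budgets and values. They are marked by superscripts $\mathsf b$ and $\mathsf a$. The following comparison is the argument of [10].

**Lemma 4.7.** *If $d_i^{\mathsf a}\le d_i^{\mathsf b}$ whenever $i$ is active, then $x_i^{\mathsf a}\ge x_i^{\mathsf b}$ and $\pi_i^{\mathsf a}\ge\pi_i^{\mathsf b}$.*

*Proof.* The claim for payments follows from Lemma 4.3(a). For small $p$ we have $\Psi_i^{\mathsf a}\ge\Psi_i^{\mathsf b}$, and (1) preserves this inequality. Finally, $x_i=\Psi_i-d_i$ just before the exit. ∎

**Lemma 4.8.** *Let $f=\tau U_{1,N}$ with $n\ge2$, and put $D=\sigma(N)$. Every active bidder has $d_i=\min\{B_i/p,D\}$. Thus $D=B(N)/p-\tau$ for small $p$,*
$$p\,\partial_pD=-\sum_{i\text{ active}}\min\{B_i/p,D\}$$
*between exits, and the exit of $i$ replaces $D$ by $(D-B_i/p)^+$.*

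*Proof.* Since $h$ vanishes on proper subsets, $d_i=\min\{\Psi_i,D\}$. If $c_i=0$, then $c_i$ has always been zero and $\Psi_i=B_i/p$. If $c_i>0$, then $D=d_i\le B_i/p$. The remaining claims follow from Definition 4.2. ∎

**Proposition 4.9.** *For $f=\tau U_{1,N}$ and for $f=\tau U_{n-1,N}$, with $n\ge 2$, the demand of each active bidder is at every moment a nonincreasing function of $\tau\ge0$.*

*Proof.* In the first case, $D$ solves a scalar Lipschitz equation that does not involve $\tau$, and its jumps preserve order. Its initial values decrease with $\tau$, so the claim follows from Lemma 4.8.

In the second case, $h(S)=\tau(|S|-1)$ for nonempty $S$, so
$$c_i=\sum_{j\ne i}(\tau-\Psi_j)^+.$$
Let bars denote the run with $\tau=1$ and no exits. Until the first exit, Lemma 4.5(c) gives $b_i(p)=\bar b_i(\tau p)$, which is nonincreasing in $\tau$.

Suppose the first exit is that of $\ell$, at price $q$. It sets $\Psi_\ell=\sum_{j\ne\ell}(\tau-\Psi_j)^+\le\tau$. Substituting in the formula for $c_j$ gives $c_j=\min\{\tau,\Psi_j\}$ for every $j\neq\ell$. So either $c_j=f(j)$ or $j$ lies in a tight set. In both cases $c_j$ never changes again, and $b_j$ stays equal to
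$$q(\Psi_j(q)-\tau)^+=\Big(B_j-\int_0^{\tau q}(1-\bar c_j(p))\,dp\Big)^+.$$
This is nonincreasing in $\tau$, because $\bar c_j\le1$. For $\tau=0$ we have $b_j\equiv B_j$, its largest possible value. ∎

### 4.4 Failure of Supply Monotonicity

Say that $f$ *forces a refund* if the conclusion of Theorem 4.1(b) holds for it. In the first obstruction, more supply makes one bidder spend more early on. That bidder then offers weaker competition to another.

**Proposition 4.10.** *If $f(1)>f(1\mid S)>f(1\mid N-1)$ for some bidder $1$ and some $S\subseteq N-1$, then $f$ forces a refund.*

*Proof.* Take $S$ minimal, choose $r\in S$, and contract $S-r$. We may then assume that
$$f(1)>f(1\mid r)>f(1\mid N-1).$$
In particular, $Z=N\setminus\{1,r\}$ is nonempty.

Give the bidders of $Z$ distinct values in $(0,1)$, and let $v_1=V>1$ and $v_r=V+1$. Let $B_1=2f(N)+1$, and make everyone else rich. Consider the supply $sf$ for $s\in\{1,2\}$.

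For $p\le1$, every active bidder has $\Psi_j>sf(N)$. By Lemma 4.3(c) and induction, the set of exited bidders is tight, and $c_i=sf(i\mid A(p)-i)$, where $A(p)$ is the active set.

For $1\le p<V$, only $1$ and $r$ are active, and $c_1=sf(1\mid r)$. Therefore
$$\Psi_1=sf(1\mid r)+\frac{B_1-s\theta}p,\qquad \theta=\int_0^1\big(f(1\mid r)-f(1\mid A(p)-1)\big)\,dp.$$
The integrand is nonnegative, and it is positive before the first exit. So $0<\theta\le f(N)$, and $\theta$ does not depend on $s$ or $V$.

Put $\beta=f(r)-f(r\mid1)=f(1)-f(1\mid r)>0$. On the same interval,
$$c_r=\max\{sf(r\mid1),\ sf(\{1,r\})-\Psi_1\}=sf(r)-\min\Big\{s\beta,\frac{B_1-s\theta}p\Big\}.$$
After bidder 1 exits, $c_r=sf(r)$. By (2),
$$\pi_r^{sf}=(B_1-s\theta)\ln V+O(1)\qquad(V\to\infty).$$
For large $V$ this is smaller at $s=2$ than at $s=1$. ∎

**Proposition 4.11.** *The rank function of a connected matroid of rank two on four elements forces a refund.*

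*Proof.* Such a matroid has no loops and at most one parallel pair. Name the elements $0,1,2,r$, so that the parallel pair, if there is one, is $\{0,1\}$. Let $B_0=1$ and $B_1=B_2=5$, and make $r$ rich.

By Lemma 4.5(c) we may fix $f$ and scale the values. Take
$$(v_0,v_1,v_2,v_r)=s\cdot(7,40,41,42),\qquad 1\le s\le2,$$
and put $w=7s$. Bidders $0,1,2$ follow the auction for $f/r$, which has one slot of size one. By Lemma 4.8, the quantity $D=\Psi_0+\Psi_1+\Psi_2-1$ is
$$D(p)=\begin{cases}11/p-1,&p\le6,\\ 36/p^2-1/p,&6\le p<w,\\ (36-2w)/p^2,&w\le p<40s,\\ 0,&p\ge40s.\end{cases} \tag{5}$$
Indeed, on $[6,w)$ we have $1/p\le D\le5/p$, because $w<18$, and the equation is $p\,\partial_pD=-2D-1/p$. At $w$, $D$ drops by $1/w$. After that, $p\,\partial_pD=-2D$ until bidder 1 exits.

At $p=6$ the vector $(\Psi_0,\Psi_1,\Psi_2)=(\frac16,\frac56,\frac56)$ lies in $P(f|_{\{0,1,2\}})$. It stays there, since it only decreases. Hence for $p\ge6$,
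$$c_r=\max_{T\subseteq\{0,1,2\}}\big\{2-f(\{0,1,2\}\setminus T)-\Psi(T)\big\}=1-D.$$
So $x_r=1$, and the payment of $r$ is
$$\Pi(s)=\int_0^{40s}(1-c_r)\,dp=\int_0^6(1-c_r)\,dp+4-\ln\frac w6-\frac{36-2w}{40s}.$$
The integral over $[0,6]$ does not depend on $s$. Thus
$$\Pi(s)=\text{const}-\ln s-\frac9{10s}, \tag{6}$$
which is strictly decreasing on $[1,2]$. ∎

**Proof of Theorem 4.1.** (a) Removing zero bids preserves the hypotheses, so assume that all values are positive. Write $f'=f+g$. Taking the reduced part is linear, so by Lemma 4.5(a) we may assume that all three polymatroids are reduced.

The nonnegative quantity $f(K)+f(N\setminus K)-f(N)$ is additive in $f$. So each block $K$ of $f'$ is a separator of both $f$ and $g$. There are two cases.

- If $f'$ is a multiple of $U_{1,K}$ on $K$, then $f+g$ is constant on the nonempty subsets of $K$. By monotonicity, so is $f$.
- If $f'$ is a multiple of $U_{|K|-1,K}$ on $K$, then $f+g$ is additive on the proper subsets of $K$. By subadditivity, so is $f$. Since $f(K-i)=f(K)$ for every $i\in K$, the numbers $f(i)$ are equal.

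In both cases $f$ is, on $K$, a multiple of $f'$ with a factor in $[0,1]$. Now apply Lemma 4.5(b), Proposition 4.9 and Lemma 4.7.

(b) Suppose that $f$ does not force a refund. Then no minor does. By Lemma 4.5(a) we may assume that $f$ is reduced. By Proposition 4.10, every marginal $f(i\mid S)$ is either $0$ or $f(i)$. Consequently, $\kappa_{ij}(S)>0$ implies $f(i)=\kappa_{ij}(S)=f(j)$.

Join $i$ and $j$ whenever $\kappa_{ij}\not\equiv0$. The components of this graph are separators. On a singleton component $f$ vanishes. On any other component, $f$ is a positive multiple of the rank function of a connected matroid. If each of these matroids has rank one or corank one, then $f$ is elementary.

Otherwise, one of them has a minor $M$ that is minimal among connected matroids with rank and corank at least two. We claim that $M$ has four elements. Tutte's theorem [14, Theorem 4.3.1] states that, for every element $e$ of a connected matroid, $M\setminus e$ or $M/e$ is connected. By duality, assume that $M/e$ is connected. It has the same corank as $M$, so minimality forces $M$ to have rank two. Being connected, $M$ has at least three parallel classes. Any four elements meeting three of these classes form a connected restriction of rank and corank two. This proves the claim.

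By Proposition 4.11 and Lemma 4.5(c), $f$ forces a refund, a contradiction. ∎

## 5 Sponsored Search, Matching Markets and Deferred Payments

Theorem 4.1 quantifies over all budgets. For sponsored search we can also say exactly which budgets are possible.

**Theorem 5.1.** *Let $n\ge3$. The family of all position polymatroids has a strongly online auction if and only if all budgets are equal.*

The conjecture of [10] also fails in the weak model, in both of its intended applications.

**Theorem 5.2.**

*(a) If the distinct sets of size at least two in $\mathcal H$ are pairwise disjoint, then $\mathcal F_{\mathcal H}$ has a strongly online auction for all budgets. Otherwise, for some budgets, it has no weakly online auction.*

*(b) For three bidders, and pages with one slot or two equal slots, there are budgets for which no weakly online auction exists.*

*(c) For all large $k$, with $k+2$ bidders and pages with $k$ identical slots, there are budgets for which no weakly online auction exists.*

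Definition 3.1 asks only that the cumulative allocation be feasible. If past page views cannot be reassigned, one also needs $x^{f'}-x^f\in P(f'-f)$. With this requirement, the multi-unit theorem of [10] is the whole answer, even if payments are deferred.

**Theorem 5.3.** *Valid auctions with $x^{2f}(v)-x^f(v)\in P(f)$ for all $v$ exist for every budget vector if and only if $f$ is elementary and all its blocks have one slot.*

The proofs are in Appendices B, C and D. We have not classified the weak model of Definition 3.1 for arbitrary families of polymatroids. Our impossibility results also leave open what can be achieved with approximate efficiency.

## A Missing Proofs in Section 4

**Proof of Lemma 4.3.** (a) Initially $\sigma\ge0$. For $i\in S$ we have $d_i\le\sigma(S)$. Hence $p\,\partial_p\sigma(S)\ge-k\sigma(S)$, where $k$ is the number of active members of $S$, so $p^k\sigma(S)$ is nondecreasing between exits. An exit lowers $\sigma(S)$ by at most $\sigma(S)$. Thus $\sigma\ge0$ and $d\ge0$ throughout.

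It follows that $\Psi$ is nonincreasing and $c$ is nondecreasing. Taking $S=\{i\}$ gives $c_i\ge h(i)$. Also
$$h(S)-\Psi(S-i)\le h(S)-h(S-i)\le f(i).$$
Finally, $b_i=B_i-\int_0^p(c_i(p)-c_i(q))\,dq$, which gives the last two claims.

(b) The difference $\sigma(S)-\sigma(S')$ is $\Psi(S\setminus S')$ minus a constant.

(c) Slacks are nonnegative and nonincreasing, so tight sets stay tight. An exit of $i$ subtracts $d_i$ from the slack of each set containing $i$, so its minimizers become tight. If $T$ is tight, submodularity gives $\sigma(S\cup T)\le\sigma(S)$. This proves closure under union. It also shows that $d_i$ is attained on a set $S\cup T$ with $i\in S\subseteq N\setminus T$. The slack of that set is
$$\Psi(S)-\big[f(N\setminus T)-f((N\setminus T)\setminus S)\big],$$
which is the slack of $S$ in the restriction. ∎

**Proof of Theorem 4.4.** Fix $v_{-i}$, and let $\bar c_i$ be the clinched amount in the run in which $i$ stays. A positive report $w$ follows this run until the exit of $i$. It yields $x_i\in[\bar c_i(w-),\bar c_i(w+)]$ and utility
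$$(v_i-w)x_i+\int_0^w\bar c_i\ \le\ \int_0^{v_i}\bar c_i.$$
Equality holds at $w=v_i$, and a zero report yields utility zero. Lemma 4.3(a) gives $0\le\pi_i\le B_i$. So the auction is incentive compatible and individually rational.

A Pareto improvement cannot collect positive payments from bidders of value zero. It would therefore induce a Pareto improvement for the others, and we may assume that $v>0$.

At the end, every bidder lies in a tight set, so $N$ is tight. Thus $x(N)=f(N)$ and $x(S)\ge h(S)$ for all $S$. Taking complements gives $x\in P(f)$.

Number the bidders in order of exit. Let $\psi_i=(B_i+u_i)/v_i$, which is the value of $\Psi_i$ just before $i$ exits. After the first $k$ exits there is a tight set $T\supseteq[k]$. On $T$ the vector $\Psi$ never changes again, so $x_j=\psi_j$ for $j\in T\setminus[k]$. Also $x(N\setminus T)=f(N\setminus T)$. Every $y\in P(f)$ with $y\le\psi$ therefore satisfies
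$$y(N\setminus[k])\le f(N\setminus T)+\psi(T\setminus[k])=x(N\setminus[k]),\qquad 0\le k<n.$$
Summation by parts gives $v\cdot y\le v\cdot x$, with equality only if $y(N)=f(N)$.

Now let $(x',\pi')$ weakly improve all utilities and the revenue, and put $y=\min\{x',\psi\}$ coordinatewise. Then
$$\pi_i'\le\min\{B_i,\ v_ix_i'-u_i\}=v_iy_i-u_i.$$
Summing gives $\pi'(N)\le v\cdot y-u(N)\le\pi(N)$, so all these inequalities are equalities. Hence $y(N)=f(N)$ and $x'=y$, and neither the utilities nor the revenue have changed. ∎

**Proof of Lemma 4.5.** Parts (a) and (c) follow by substitution in Definition 4.2. For (b), the slack of a set is the sum of the nonnegative slacks of its parts in the summands.

For (d), an active rich bidder $j$ has $\Psi_j\ge B_j/p>f(N)$. So $h(S)-\Psi(S-i)<0$ whenever $j\in S-i$. The function $h$ associated with $f/R$ is the restriction of that of $f$ to $N\setminus R$, so the other bidders follow the auction for $f/R$. They receive $f(N)-f(R)$ in total, which leaves $f(R)$ for $R$. ∎

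## B Proof of Theorem 5.1

**Equal budgets.** Removing zero bids leaves a position polymatroid. Write $A_m=\alpha_1+\dots+\alpha_m$. By symmetry, all active bidders have the same wishful allocation $\psi$ and the same demand $d$.

Suppose that $m$ bidders are active and the set of exited bidders is tight. By Lemma 4.3(c),
$$d=\min_{1\le j\le m}\{j\psi-(A_m-A_{m-j})\}=\min\{\psi-\alpha_m,\ m\psi-A_m\}, \tag{7}$$
because the expression is concave in $j$. Call the run *saturated* if the second term attains the minimum, that is, if $(m-1)\psi\le A_{m-1}$.

Before saturation, each active bidder has clinched $\alpha_m$, and an exit keeps the exited set tight. Once the run is saturated, $p\,\partial_pd=-md$ until the next exit. That exit makes $N$ tight, so $d=0$ from then on.

Let the augmented slots be $\alpha+\gamma$, where $\gamma_1\ge\dots\ge\gamma_n\ge0$. Up to and including the first moment at which either run is saturated,
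$$0\le\psi^{\mathsf a}-\psi^{\mathsf b}=\frac1p\int_0^p\gamma_{m(q)}\,dq\le\gamma_m,$$
where $m(q)$ is the number of active bidders at price $q$. Since $\gamma_m\le\gamma_j$ for $j\le m$, (7) gives $d^{\mathsf a}\le d^{\mathsf b}$ during this period. The same bound shows that if the base run is saturated at that first moment, then so is the augmented run.

From that moment until the next exit, $p^md^{\mathsf a}$ is constant, while $p^md^{\mathsf b}$ is nondecreasing by (7). After that exit, $d^{\mathsf a}=0$. Lemma 4.7 completes the proof.

**Unequal budgets.** Let bidder 1 have the smallest budget, and choose the unit of money so that $B_1=1$. Choose $r$ with $B_r>1$, and any third bidder $0$. Set $(v_0,v_1,v_r)=(1,8,9)$, and give everyone else value zero. Fix $0<\varepsilon<\frac12$ with $1+\varepsilon\ln16<B_r$.

Use two slots of sizes $a+\varepsilon$ and $a$, where $a=1-b$. Take $b=2\varepsilon$ in the base run and $b=\varepsilon$ in the augmented run. The new supply consists of two slots of size $\varepsilon$.

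For $p\le1$, every $\Psi_j$ is at least 1, so nobody clinches before bidder 0 exits. After that exit,
$$c_1=\max\{a,\ 2a+\varepsilon-\Psi_r\},\qquad c_r=\max\{a,\ 2a+\varepsilon-\Psi_1\}.$$
As long as $\Psi_r\ge a+\varepsilon$, we have $c_1=a$, $\Psi_1=a+b/p$ and $c_r=a+\varepsilon-\min\{\varepsilon,b/p\}$. Along this trajectory,
$$\int_0^8(a+\varepsilon-c_r)\,dp=1+b\ln\frac{8\varepsilon}b<B_r.$$
Since $p(\Psi_r-a-\varepsilon)=B_r-\int_0^p(a+\varepsilon-c_r)$, the condition on $\Psi_r$ holds until bidder 1 exits. Then $c_r=a+\varepsilon$, so the displayed integral is $\pi_r$. It falls from $1+\varepsilon\ln16$ to $1+\varepsilon\ln8$. Theorem 4.6 applies. ∎

## C Proof of Theorem 5.2

**Parts (a) and (b).** The positive statement follows from Theorem 4.1(a).

Suppose that $A,A'\in\mathcal H$ are distinct, intersect, and have size at least two. We may assume that $A'\not\subseteq A$. Choose bidders $3\in A'\setminus A$, $2\in A\cap A'$ and $1\in A-2$, and give the others value zero. This leaves one of the first two markets below. The third market is that of part (b).

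| Supply | $h(12)$ | $h(13)$ | $h(23)$ | $H=f(N)$ | $\rho(a)$ |
|---|---|---|---|---|---|
| $aU_{1,\{1,2\}}+9U_{1,\{2,3\}}$ | $a$ | $0$ | $9$ | $9+a$ | $4\ln\frac9{4a}$ |
| $aU_{1,\{1,2\}}+9U_{1,N}$ | $a$ | $0$ | $0$ | $9+a$ | $5\ln\frac H{5a}$ |
| $aU_{2,N}+8U_{1,N}$ | $a$ | $a$ | $a$ | $8+2a$ | $5\ln\frac H{5a}$ |

In each market $h(i)=0$ for all $i$. Take $a$ near 1, and budgets $B_1=1$, $B_2=4$ and $B_3=10+\rho(1)$. Put $Q(a)=B_3-4-\rho(a)$. Then $Q(1)=6$, and $Q'(1)$ equals $4$, $9/2$ and $4$ in the three markets.

We follow the run without exits. Every set containing 3 has slack at least $d_3$. So, as long as $b_3\ge b_2\ge b_1$, bidders 1 and 2 follow the one-slot auction with supply $a$, and we may use Lemma 4.8 for them.

*First phase: $p\le1/a$.* Bidders 1 and 2 clinch nothing. We have $c_3=(9-4/p)^+$ in the first market, and $c_3=(H-5/p)^+$ in the other two. By price $1/a$, bidder 3 has paid $\rho(a)$, so $b_3=4+Q$. At this price $N$ is a minimizer for bidder 3. It remains one by Lemma 4.3(b).

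*Second phase.* Put $t=\ln(ap)$. Lemma 4.8 gives $b_1=1$ and $b_2=4-t$ for $t\le3$. Since $b_3=p\,\sigma(N)$, we have $\partial_tb_3=-(b_1+b_2)$. Therefore
$$b_3-b_2=Q-4t+t^2/2.$$
This first vanishes at a time $t_*(a)$ with $t_*(1)=2$ and $t_*'=Q'/(4-t_*)$. At that time $b_2=4-t_*>1$.

*Third phase.* From then on, $N$ is a minimizer for both 2 and 3. With $D=\sigma(N)$, we have $d_2=d_3=D$ and $d_1=\min\{\Psi_1,D\}$. While $c_1=0$, the equation is $p\,\partial_pD=-2D-1/p$. Its solution is
$$D=\frac{C(a)}{p^2}-\frac1p,\qquad C(a)=\frac{e^{t_*}(5-t_*)}a.$$
Bidder 1 starts to clinch when $D$ falls to $1/p$. So $c_1(p)>0$ exactly when $p>C(a)/2$. Moreover,
$$(\ln C)'(1)=\frac{Q'(1)}{5-t_*(1)}-1\ge\frac13.$$

Take $a=1+1/k$ with $k$ a large integer, so that $C(a)>C(1)$. Choose $C(1)/2<v_1<C(a)/2$ and $v_1<v_2<v_3$. Bidder 1 receives a positive amount at supply parameter $1$, and nothing at parameter $a$. By Lemma 4.5(c) we may multiply both supplies by $k$, so that they consist of whole page views. Theorem 4.6 applies.

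**Part (c).** Let $m=k-2$ and $f=U_{k,N}$, with bidders $0,1,2,r_1,\dots,r_m,o$. Then $h(S)=(|S|-2)^+$, and
$$c_i=\Big(\sum_{j\ne i}(1-\Psi_j)^+-1\Big)^+. \tag{8}$$
Give $0,1,2$ the budgets of Proposition 4.11. Give each $r_\ell$ the budget $\Pi(1.01)$, where $\Pi$ is the function (6) for the uniform matroid. Make $o$ rich. Let $v_0=7$ and $v_o=40$, and let the other values be distinct and greater than 40.

We compare the supplies $f$ and $1.01f$. After scaling, these are 100 and 101 page views. By Lemma 4.5(c), it suffices to run the auction for $f$ with values $sv$, for $s\in\{1,1.01\}$.

Suppose that $p<40s$ and all $\Psi_{r_\ell}$ are at least 1. Then (8) shows that $0,1,2$ follow the trajectory (5). It also shows that $o$ and each $r_\ell$ have the clinched amount $c_r$ of Proposition 4.11. In particular,
$$p(\Psi_{r_\ell}-1)=\Pi(1.01)-\int_0^p(1-c_r)\,dq. \tag{9}$$

For $s=1.01$, the right side of (9) is nonnegative until $o$ exits. So, with supply $1.01f$, bidder $o$ receives
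$$1.01\Big(1-\frac{36-14.14}{40.4^2}\Big)<0.997.$$

For $s=1$, we have $\Pi(1)>\Pi(1.01)$, and the two runs agree below price 7. So (9) reaches zero at a price $p_1\in(7,40)$ that does not depend on $m$. Put $E=\sigma(N-o)$. At $p_1$,
$$E=D(p_1)=d_{r_\ell}\le1.$$
Thus $N-o$ is a minimizer for every $r_\ell$. It remains one by Lemmas 4.3(b) and 4.5(d). Therefore $p\,\partial_pE\le-mE$ on $(p_1,40)$. With supply $f$, bidder $o$ receives at least
$$h(N)-\Psi(N-o)=1-E(40)\ge1-(p_1/40)^m.$$
This exceeds $0.997$ for large $m$. Theorem 4.6 applies. ∎

## D Proof of Theorem 5.3

Suppose that all blocks have one slot. The increments are nonnegative by Theorem 4.1(a). Apart from uncontested supply, they sum to at most $\tau_K$ on each block $K$. So they lie in $P(f)$.

For the converse, suppose first that every connected three-element minor of $f$ has a one-slot reduced part. In any three-element minor, there are then two possibilities:

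- All three second differences $\kappa$ at the empty set are equal and positive, and each vanishes after contracting the third element.
- At most one of them is nonzero, and none changes after contracting the third element.

Hence $\kappa_{ij}(S+k)\le\kappa_{ij}(S)$ always. Moreover, the condition "$i=j$ or $\kappa_{ij}(\emptyset)>0$" is an equivalence relation, and its classes are separators. Within a class $K$, the number $\kappa_{ij}(\emptyset)$ is a constant $\tau_K$, and $\kappa_{ij}(S)=0$ whenever $S$ meets $K$. So $f$ has the same second differences as $\sum_K\tau_KU_{1,K}$, summed over the classes of size at least two. This sum is therefore the reduced part of $f$, as required.

In the remaining case, $f$ has a connected minor $g$ on three elements whose reduced part is not a one-slot market. By Lemma 4.5(a) and (c), we may reduce and scale $g$. Since it is not a one-slot market, $h$ is positive on some pair, so we may assume that $h(12)=1$. Connectivity gives $g(3)>0$.

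Let $B_1=B_2=1$, make bidder 3 rich, and take $v_3=V<v_1<v_2$. With supply $sg$, Lemma 4.8 gives, for $1/s\le p<V$,
$$\Psi_1=\Psi_2=\frac{s+D}2,\qquad D=\frac1{sp^2}.$$
Supermodularity gives $h(13),h(23)\le h(123)-h(12)=g(3)$. For large $V$, the set $\{1,2,3\}$ is therefore a minimizer for bidder 3 when it exits, and
$$x_3^{sg}=s\,g(3)-\frac1{sV^2}\qquad(s=1,2).$$
So the increment of bidder 3 exceeds $g(3)$.

Lift this example to $f$, and let $R$ be the contracted set. By Lemma 4.5(d), the increment on $R+3$ exceeds $f(R)+f(3\mid R)=f(R+3)$. It is therefore not in $P(f)$, and Theorem 4.6 extends this conclusion to all valid auctions. ∎
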